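\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\proof}{\noindent{\bf Proof.}\hspace{2mm}}
\newcommand{\qed}{\hfill$\square$\medbreak}
\newenvironment{repstat}[1]{\medskip\noindent{\bf #1 }\em}{\medskip}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{On an analogue of Burnside's theorem for doubly transitive groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the socle of a doubly transitive group of finite Morley rank is either abelian and regular, or simple and not regular. More generally, a connected group of finite Morley rank is nilpotent if a definable group of automorphisms has finitely many orbits on it. The proof rests on genericity arguments for involutive automorphisms, and makes no assumption on simple sections.
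\end{abstract}

\section{Introduction}

The Cherlin--Zilber conjecture predicts that the infinite simple groups of finite Morley rank are algebraic. While it remains open, statements which are easy for finite or algebraic groups must be tested against hypothetical simple groups without involutions. Permutation groups are a case in point. The doubly transitive groups of finite Morley rank are far from being classified (see \cite{tent} for a recent account), and even the theorem with which the finite classification begins has had no counterpart:

\begin{fact}[{Burnside; \cite[Theorem 4.1B]{dm}}]
The socle of a finite doubly transitive group is either elementary abelian and regular, or nonabelian simple and not regular.
\end{fact}

Macpherson and Pillay \cite{mp} proved an O'Nan--Scott theorem in finite Morley rank; see also \cite{boch}. It leaves open the possibility of a nonabelian simple regular normal subgroup. To our knowledge, this has not been excluded even for doubly transitive groups. The finite argument shows that such a subgroup is a $p$-group and therefore has a center. In finite Morley rank, neither simple groups of exponent $p$ nor simple torsion-free groups are known to be impossible. For abstract groups the statement is false, since there are infinite groups with two conjugacy classes \cite{hnn}. We settle the problem as follows.

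\begin{theorem}\label{burnside}
Let $G$ be an infinite doubly transitive permutation group of finite Morley rank. Then $G$ has a unique minimal normal subgroup $S$. It is definable, and it is either abelian and regular, or nonabelian simple and not regular. In particular, every regular normal subgroup of $G$ is abelian.
\end{theorem}

A point stabilizer acts on a regular normal subgroup by automorphisms. We will deduce Theorem \ref{burnside} from a more general statement about such actions.

\begin{theorem}\label{orbits}
Let $H$ be a connected group of finite Morley rank. If a definable group of automorphisms has finitely many orbits on $H$, then $H$ is nilpotent.
\end{theorem}

One cannot conclude that $H$ is abelian: the Heisenberg group over $\mathbb C$ has three orbits under its algebraic automorphisms. Berkman and Borovik \cite{bebo} have studied generically multiply transitive actions on groups which are assumed to be solvable. Here solvability is the whole difficulty.

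The main step towards Theorem \ref{orbits} seems of independent interest. Recall that a {\em Borel subgroup} is a maximal definable connected solvable subgroup.

\begin{theorem}\label{twogroup}
Let $H$ be a connected group of finite Morley rank without involutions, whose Borel subgroups are nilpotent. If a finite $2$-group $P$ of definable automorphisms has a solvable centralizer $C_H(P)$, then $H$ is nilpotent.
\end{theorem}

The closest earlier result is the theorem of Delahan and Nesin that a simple bad group has no definable involutive automorphism \cite[Proposition 13.4]{bn}. Borovik and Burdges \cite{bb} adapted it to $2$-tori, and Deloro and Wiscons \cite[Theorem B]{dw} treated inner involutions. Both papers assume that Borel subgroups are conjugate in every definable connected subgroup. Deloro and Jaligot \cite{dj} analyze involutive automorphisms under a local solvability hypothesis. Theorem \ref{twogroup} requires neither conjugacy nor local solvability.

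The method comes from Alt\i nel and Burdges \cite{ab}. They show that centralizers of decent tori are connected by confronting two sets whose conjugates are generic in a connected group. They then combine this with a Frattini argument to study tori of outer automorphisms. We use both ideas. Their theorem and a Frattini argument give a $2$-torus without fixed points (Lemma \ref{fpf}). The confrontation takes place between a subgroup centralized by an involution and a subgroup inverted by it (Lemma \ref{clash}).

Two other ingredients are borrowed. The count of involutions in cosets in Section \ref{invsec} is a classical device from the study of strongly embedded subgroups, used in finite Morley rank in \cite{cj,dj}. The choice of a field of maximal rank in Section \ref{torsec} is an elementary form of Burdges' unipotence theory \cite{bu}.

Our argument also covers connected definably primitive groups with finitely many orbits on pairs (Proposition \ref{primitive}). It does not exclude simple regular normal subgroups in arbitrary primitive groups.

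\section{Background on automorphisms}\label{backsec}

Our general reference is \cite{bn}. All groups, sections, fields and actions are definable in one structure of finite Morley rank. The exceptions are Sylow subgroups and $2$-tori, which are subgroups of definable groups. A {\em $2$-torus} is a divisible abelian $2$-group, and a {\em unipotent $2$-group} is a definable connected nilpotent $2$-group of bounded exponent.

We write $d(X)$ for the definable hull of $X$, $\sigma(H)$ for the solvable radical of $H$, $F^\circ(H)$ for its connected Fitting subgroup, and $H^\#$ for $H\setminus\{1\}$. A group has {\em bounded torsion} if the orders of its torsion elements are bounded.

\begin{fact}[{\cite[Exercises 10 and 11, p.~93]{bn}}]\label{lift}
The hull $d(g)$ of an element is the direct sum of a divisible group and a finite cyclic group. Every $p$-element of a definable quotient lifts to a $p$-element.
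\end{fact}

Thus bounded torsion and the absence of involutions both pass to sections. Moreover, if a definable group of automorphisms contains an element inverting some $h\ne h^{-1}$, then it contains a $2$-element inverting $h$.

\begin{fact}\label{two}
Let $G$ be a group of finite Morley rank.
\begin{enumerate}
\item {\rm\cite{bp}} The Sylow $2$-subgroups of $G$ are conjugate. Each is a finite extension of a central product of a unipotent $2$-group and a $2$-torus of finite Pr\"ufer rank. If $T$ is a $2$-torus, then $N_G(T)/C_G(T)$ is finite.
\item {\rm\cite{pw}} The Sylow $2$-subgroups of a definable quotient of $G$ are the images of those of $G$.
\item {\rm\cite{bbc}} If $G$ is connected and has finite Sylow $2$-subgroups, then it has no involutions.
\item {\rm\cite{abc}} If $G$ is simple and contains a nontrivial unipotent $2$-group, then it is an algebraic group over an algebraically closed field.
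\item {\rm\cite[Theorem 1]{ab}} If $G$ is connected and $T$ is a $2$-torus of $G$, then $C_G(T)$ is connected.
\end{enumerate}
\end{fact}

We will use the following structure theory, often without reference. An infinite abelian group acted on by $B$ is {\em $B$-minimal} if it has no proper infinite definable $B$-invariant subgroup.

\begin{fact}[{\cite[Chapters 6--9]{bn}}]\label{solv}\
\begin{enumerate}
\item A nontrivial connected nilpotent group $M$ has an infinite center. If $D<M$ is definable and connected, then $N_M^\circ(D)>D$.
\item If $H\ne1$ is connected and $\sigma(H)=1$, then the socle of $H$ is a direct product of finitely many infinite definable simple groups, and it is nontrivial.
\item If $B$ is connected and solvable, then $B/F^\circ(B)$ is divisible abelian.
\item If a connected solvable group $B$ acts nontrivially on a $B$-minimal group $U$, then $U\cong K_+$ for an algebraically closed field $K$, and $B/C_B(U)$ acts as a subgroup of $K^\times$.
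\item If $K$ has characteristic zero, then $K_+$ has no proper nontrivial definable subgroup, and its definable endomorphisms are scalar.
\end{enumerate}
\end{fact}

In positive characteristic, an infinite definable subgroup of $K^\times$ has infinite torsion \cite{wa}. So if the group $B$ in Fact \ref{solv}.4 has bounded torsion, then $K$ has characteristic zero. In that case $B/C_B(U)$ is torsion-free, since it is divisible.

A connected solvable group $B$ has a series of definable connected normal subgroups, passing through $F^\circ(B)$, whose factors are $B$-minimal. A definable connected subgroup which centralizes all these factors lies in $F^\circ(B)$.

We now turn to groups without involutions. In such a group every element $h$ has a unique square root $h^{1/2}$, and it lies in $d(h)$. For an automorphism $i$ with $i^2=1$, we put
\[X_H(i)=\{h\in H: h^i=h^{-1}\}.\]
The next lemma is well known.

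\begin{lemma}\label{polar}
Let $H$ be a group without involutions and $i$ an automorphism with $i^2=1$.
\begin{enumerate}
\item Multiplication $C_H(i)\times X_H(i)\to H$ is bijective, and $\langle X_H(i)\rangle=[H,i]$ is normal in $H$. If $C_H(i)=1$, then $H$ is abelian and inverted by $i$.
\item Let $P$ be a finite $2$-group or a $2$-torus acting on $H$. If $H$ is connected, so is $C_H(P)$. If $N$ is a definable $P$-invariant normal subgroup, then $C_{H/N}(P)=C_H(P)N/N$.
\item No element of $H^\#$ is conjugate in $H$ to its inverse. No element of $H^\#$ is centralized by one $H$-conjugate of $i$ and inverted by another.
\item If $x\in X_H(i)$ normalizes a subgroup of $C_H(i)$, then it centralizes it.
\end{enumerate}
\end{lemma}
\proof
1. The unique decomposition $h=cx$ is given by $x=((h^i)^{-1}h)^{1/2}$. The other claims follow.

2. If $P$ has order $2$, use the decomposition in part 1, which is compatible with quotients and shows that the Morley degree of $C_H(i)$ divides that of $H$. For finite $P$, argue by induction using a central involution. By the descending chain condition, a $2$-torus has the same fixed points in $H$ and $H/N$ as one of its finite subgroups.

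3. If $g\in H$ inverts $h$, then $g^2$ centralizes $h$. Hence so does $g\in d(g^2)$, and $h=1$. For the second claim, note that the product of two conjugates of $i$ lies in $H$.

4. If $c$ and $c^x$ lie in $C_H(i)$, then $c^x=(c^x)^i=c^{x^{-1}}$. So $x^2$ centralizes $c$, and therefore so does $x$.
\qed

The following generation property goes back to \cite{bbc}. We need a slightly more precise form.

\begin{lemma}\label{four}
Let a four-group $V=\{1,v_1,v_2,v_3\}$ act on a group $H$ without involutions. Then $X_H(v_1)\subseteq\langle C_H(v_2),C_H(v_3)\rangle$. In particular, the three groups $C_H(v_j)$ generate $H$.
\end{lemma}
\proof
Take $x\in X_H(v_1)$ and put $y=x^{v_2}$. The equation $mx^{-1}m=y$ is equivalent to
\[(x^{-1/2}mx^{-1/2})^2=x^{-1/2}yx^{-1/2},\]
so it has a unique solution $m$. It is also equivalent to $my^{-1}m=x$. Uniqueness then gives $m^{v_2}=m$ and $m^{v_1}=m^{-1}$.

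Put $b=m^{1/2}$ and $z=b^{-1}xb^{-1}$. Then $v_1$ inverts $z$, and
\[z^{v_2}=b^{-1}yb^{-1}=bx^{-1}b=z^{-1}.\]
Hence $x=bzb$ with $b\in C_H(v_2)$ and $z\in C_H(v_3)$.
\qed

\begin{cor}\label{unip}
A unipotent $2$-group $U$ acts trivially on any connected group $H$ without involutions.
\end{cor}
\proof
Take a counterexample with $H$ of minimal rank and $U$ faithful. The center of $U$ contains a four-group $V$. For $v\in V^\#$ the group $C_H(v)$ is proper, connected and $U$-invariant, so $U$ centralizes it. These groups generate $H$, a contradiction.
\qed

Call a subgroup {\em isolated} if it is nontrivial, definable, connected, of finite index in its normalizer, and meets each of its other conjugates trivially.

\begin{lemma}\label{clash}
Let $i$ be an involutive automorphism of a connected group $H$ without involutions. Then $H$ cannot contain both an isolated subgroup centralized by $i$ and an isolated subgroup inverted by $i$.
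\end{lemma}
\proof
If $L$ is isolated, then $\bigcup_{g\in H}(L^\#)^g$ has rank $(\rk H-\rk L)+\rk L=\rk H$. Two generic subsets of a connected group meet. So two such subgroups would yield a nontrivial element centralized by one conjugate of $i$ and inverted by another. This contradicts Lemma \ref{polar}.3.
\qed

We close this section with a standard uniqueness argument.

\begin{lemma}\label{unique}
Let $H$ be connected with $\sigma(H)=1$, and let $P$ be a group of definable automorphisms of $H$. Suppose that all proper definable connected $P$-invariant subgroups are nilpotent, and that some of them are nontrivial. Let $\M$ be the set of the maximal ones.
\begin{enumerate}
\item Distinct members of $\M$ have finite intersection.
\item If $M\in\M$ and $1\neq Y\le M$ is definable and $P$-invariant, then $N_H^\circ(Y)\le M$. In particular $N_H^\circ(M)=M$.
\end{enumerate}
\end{lemma}
\proof
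If $Y\ne1$ is definable, solvable and $P$-invariant, then $N_H^\circ(Y)$ is proper, so it lies in a member of $\M$.

Choose $M_1\ne M_2$ in $\M$ with $D=(M_1\cap M_2)^\circ$ of maximal rank, and suppose $D\ne1$. Take $M_3\in\M$ containing $N_H^\circ(D)$. By Fact \ref{solv}.1, $(M_3\cap M_j)^\circ>D$ for $j=1,2$. Hence $M_1=M_3=M_2$, a contradiction.

Part 2 follows from part 1, since $N_H^\circ(Y)$ contains the infinite group $Z^\circ(M)$.
\qed

\section{Involutions with solvable centralizers}\label{invsec}

In this section we prove Theorem \ref{twogroup}. All the work is in the case of a single involution.

\begin{prop}\label{involution}
Let $H$ be a connected group without involutions whose Borel subgroups are nilpotent. Let $i$ be an automorphism with $i^2=1$ and $C_H(i)$ solvable. Then $H$ is nilpotent.
\end{prop}
\proof
Let $H$ be a counterexample of minimal rank. It is not solvable. The hypotheses pass to definable connected $i$-invariant subgroups. They also pass to $H/\sigma(H)$, by Lemma \ref{polar}.2 and because connected solvable subgroups lift through a solvable kernel. So we may assume $\sigma(H)=1$.

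The group $C=C_H(i)$ is connected, proper and nontrivial, so Lemma \ref{unique} applies with $P=\langle i\rangle$. Let $M$ be the member of $\M$ containing $C$.

If $L\in\M$ is different from $M$, then $C_L(i)$ is finite and connected, hence trivial. So $L$ is abelian and inverted by $i$. Applying Lemma \ref{unique}.2 to $d(a)$ gives
\begin{equation}\label{line}
C_H^\circ(a)=L\qquad\text{for all } a\in L^\#.
\end{equation}
In particular $L$ is isolated. We now distinguish two cases.

\medskip
{\em Case 1: $M=C$.} By Lemma \ref{unique}.2, $C_H^\circ(c)\le C$ for every $c\in C^\#$. Suppose that $1\ne c\in C\cap C^g$. Then $Z^\circ(C^g)\le C_H^\circ(c)\le C$. Taking $1\neq z\in Z^\circ(C^g)$, we get $C^g\le C_H^\circ(z)\le C$. Thus $C$ is isolated.

The set $X_H(i)$ is infinite. By Lemma \ref{polar}.1 applied to $N_H(C)$, only finitely many of its elements normalize $C$. Choose $x\in X_H(i)$ outside $N_H(C)$.

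The group $C_H^\circ(x)$ is nontrivial. Otherwise the conjugacy classes of $x$ and $x^{-1}$ would both be generic, and hence equal, against Lemma \ref{polar}.3. It is not contained in $C$, since otherwise it would lie in $C\cap C^x=1$. Being proper and $i$-invariant, it therefore lies in some $L\in\M$ with $L\ne M$. The subgroups $C$ and $L$ contradict Lemma \ref{clash}.

\medskip
{\em Case 2: $M>C$.} We work in $H\rtimes\langle i\rangle$. Put $I=i^H$ and $Z=Z^\circ(M)$. The set
\[I_0=\{w\in I: Mw\cap I=\{w\}\}\]
injects into the set of right cosets of $M$ contained in $iH$. Hence
\[\rk I_0\le\rk H-\rk M<\rk H-\rk C=\rk I.\]

Let $w=i^g\in I\setminus I_0$. There is $y\in M^\#$ such that $yw$ is an involution, so $w$ inverts $y$. The proper subgroup $C_H^\circ(y)$ is $w$-invariant and contains $Z$. It therefore lies in $L^g$ for some $L\in\M$.

Suppose $L\ne M$. For $z\in Z^\#$, equation (\ref{line}) gives $M\le C_H^\circ(z)=L^g$. Then $w$ inverts $C$, against Lemma \ref{polar}.3. So $L=M$, and $Z\le M^g$.

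It follows that the definable set $\Gamma=\{g\in H:Z\le M^g\}$ is generic in $H$. By Zilber's indecomposability theorem, the normal closure of $Z$ is generated by finitely many conjugates $Z^{h_1},\dots,Z^{h_k}$. Choose $g\in\Gamma h_1\cap\dots\cap\Gamma h_k$. Then all these conjugates lie in $M^g$. So $H$ has a nontrivial nilpotent normal subgroup, a contradiction.
\qed

\begin{repstat}{Theorem \ref{twogroup}}
Let $H$ be a connected group of finite Morley rank without involutions, whose Borel subgroups are nilpotent. If a finite $2$-group $P$ of definable automorphisms has a solvable centralizer, then $H$ is nilpotent.
\end{repstat}

\proof
We use induction on $|P|$, the case $P=1$ being clear. Let $i$ be a central involution of $P$. The group $P/\langle i\rangle$ acts on the connected group $C_H(i)$ with centralizer $C_H(P)$. So $C_H(i)$ is nilpotent, and Proposition \ref{involution} applies.
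\qed

\section{Tori without fixed points}\label{torsec}

A group with bounded torsion may still have nonnilpotent Borel subgroups, because a field of characteristic zero may have a torsion-free definable multiplicative subgroup. Proposition \ref{ranktwo} below deals with this possibility when a sufficiently large $2$-torus acts. We begin with two lemmas.

\begin{lemma}\label{solvtorus}
Let a $2$-torus $T$ act on a connected solvable group $Y$. Then $[Y,T]\le F^\circ(Y)$. If $Y$ has no involutions and $C_Y(T)=1$, then $Y$ is nilpotent.
\end{lemma}
\proof
The group $Y\rtimes d(T)$ is connected and solvable, so its derived subgroup is nilpotent. This gives the first claim. The second follows by applying Lemma \ref{polar}.2 to $Y/F^\circ(Y)$.
\qed

\begin{lemma}\label{maxfour}
Let a four-group $V=\{1,v_1,v_2,v_3\}$ act on a connected group $Y$ without involutions, with $C_Y(V)=1$. Suppose that $C_Y(v_1)$ is maximal among the proper definable connected $V$-invariant subgroups. Then $Y$ is solvable.
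\end{lemma}
\proof
Put $B_j=C_Y(v_j)$. This group is connected, and it is abelian because the other two involutions invert it.

Suppose that $Y$ is not solvable. Then $B_1\sigma^\circ(Y)$ is proper, so $\sigma^\circ(Y)\le B_1$. The hypotheses therefore pass to $Y/\sigma(Y)$, and we may assume $\sigma(Y)=1$. Each $B_j$ is nontrivial, since $Y$ is not abelian.

For $a\in B_1^\#$, the group $C_Y^\circ(a)$ is proper and $V$-invariant, so it equals $B_1$. Likewise $N_Y^\circ(B_1)=B_1$. Thus $B_1$ is isolated. We will show that $B_2$ is isolated too.

Let $b\in B_2^\#$, and suppose that $b$ commutes with some $a\in B_1^\#$. Then $b$ normalizes $B_1$, and so centralizes it by Lemma \ref{polar}.4. Now the $V$-invariant group $C_Y^\circ(b)$ contains $B_1$ and $B_2$. By maximality it equals $Y$, which is impossible. Hence $v_1$ has no nontrivial fixed point in $C_Y^\circ(b)$, and this group is abelian. In the same way, $C_Y^\circ(c)$ is abelian for every $c\in B_3^\#$.

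Suppose that $C_Y^\circ(b)$ contains some $c\in B_3^\#$. Then the abelian group $C_Y^\circ(c)$ contains $B_2$ and $B_3$. By Lemma \ref{four} it contains the nontrivial normal subgroup $[Y,v_1]$, a contradiction. Applying Lemma \ref{four} to $C_Y^\circ(b)$, we conclude that $C_Y^\circ(b)=B_2$ for all $b\in B_2^\#$.

Finally, parts 1 and 4 of Lemma \ref{polar}, applied to $v_2$, show that $N_Y^\circ(B_2)$ centralizes $B_2$. So it equals $B_2$, and $B_2$ is isolated. As $v_1$ centralizes $B_1$ and inverts $B_2$, this contradicts Lemma \ref{clash}.
\qed

\begin{prop}\label{ranktwo}
Let $H$ be a connected group with bounded torsion and without involutions. Let a $2$-torus $T$ act on $H$ with $C_H(T)=1$. Suppose that $T$ contains a four-group $V=\{1,v_1,v_2,v_3\}$ such that each $C_H(v_j)$ is nilpotent. Then $H$ is nilpotent.
\end{prop}
\proof
Let $H$ be a counterexample of minimal rank. By Lemma \ref{solvtorus} it is not solvable. The hypotheses pass to definable connected $T$-invariant subgroups and to $H/\sigma(H)$, so we may assume $\sigma(H)=1$. The groups $C_j=C_H(v_j)$ are connected, proper, nontrivial and $T$-invariant. Thus Lemma \ref{unique} applies with $P=T$. Let $M_j$ be the member of $\M$ containing $C_j$.

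\medskip
{\em Step 1: $M_j=C_j$, this group is abelian, and $C_H(V)=1$.}

If $M_2=M_3$, then by Lemma \ref{four} this nilpotent group contains the nontrivial normal subgroup $[H,v_1]$. This is impossible, so by symmetry the $M_j$ are distinct. For $k\ne j$, the connected group $C_{M_j}(v_k)$ lies in $M_j\cap M_k$ and is therefore trivial. So two involutions of $V$ invert $M_j$, and their product $v_j$ centralizes it. Step 1 follows.

\medskip
For each $j$, let $Y_j$ be minimal among the definable connected $V$-invariant subgroups properly containing $C_j$. By Lemma \ref{maxfour}, $Y_j$ is solvable. It is not nilpotent, since $N_H^\circ(C_j)=C_j$. As the torsion is bounded, $Y_j$ has a section $K_+$ with $K$ a field of characteristic zero.

\medskip
{\em Step 2: if $K$ has characteristic zero and $K_+$ is a section of $Y_j$, then it is a section of $C_1$, $C_2$ or $C_3$.}

The group $K_+$ has no proper nontrivial definable subgroups. So whenever it is a section of a group with a definable normal subgroup, it is a section of that subgroup or of the quotient. Apply this first to the derived series of $Y_j$. By Lemmas \ref{four} and \ref{polar}.2, each abelian factor of the series is a sum of three subgroups which are sections of $C_1$, $C_2$ and $C_3$. A second application proves Step 2.

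\medskip
Let $r$ be the largest rank of a field of characteristic zero whose additive group is a section of some $C_j$. We may assume that it is attained in $C_1$, and we write $Y=Y_1$ and $F=F^\circ(Y)$.

Call a definable subgroup $D$ {\em heavy} if it has a definable homomorphism onto the additive group of a field of characteristic zero and rank $r$, whose kernel contains every proper definable subgroup of $D$. Heavy subgroups are connected. The group $C_1$ has one: take a minimal definable subgroup covering a section $K_+$ of rank $r$. Let $R\ne1$ be generated by all heavy subgroups of $C_1$. It is definable, connected and $T$-invariant.

\medskip
{\em Step 3: $R\le F$.}

Suppose that a heavy subgroup $D\le C_1$ acts nontrivially on a $Y$-minimal section $U$ of $Y$. Then $U\cong L_+$ for a field $L$ of characteristic zero, and $\rk L\le r$ by Step 2. The group $D/C_D(U)$ embeds in $L^\times$. It has rank at least $r$, because $D$ is heavy. So it is the whole of $L^\times$, which contradicts bounded torsion. Thus $D$ centralizes every such section, and $D\le F$.

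\medskip
To conclude, consider the connected group $Q=C_F(v_1)=F\cap C_1$. If $Q=F$, then $C_1$ contains $Y'$ and is normal in $Y$, which is false. So $N_F^\circ(Q)>Q$.

By Step 3, $R$ is generated by all the heavy subgroups of $Q$. Hence $N_F^\circ(Q)$ normalizes $R$. But $N_H^\circ(R)\le C_1$ by Lemma \ref{unique}.2. Therefore $N_F^\circ(Q)\le F\cap C_1=Q$, a contradiction.
\qed

\section{Automorphism groups with finitely many orbits}\label{orbsec}

We now prove Theorem \ref{orbits}. Suppose that $A$ has finitely many orbits on a connected group $H$. Then so has $A^\circ$, and $H$ has bounded torsion. Exactly one orbit is generic, so that orbit is closed under inversion. This observation is our source of involutions.

\begin{lemma}\label{fpf}
Let a connected group $A$ act faithfully, with finitely many orbits, on a connected group $H$ without involutions.
\begin{enumerate}
\item If $T$ is a maximal $2$-torus of $A$, then $C_H(T)=1$.
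\item If $v\in A$ is an involution, then $C_A(v)$ has finitely many orbits on $C_H(v)$.
\end{enumerate}
\end{lemma}
\proof
By Corollary \ref{unip}, $A$ has no nontrivial unipotent $2$-subgroup. So the Sylow $2$-subgroups of its definable subgroups are finite extensions of $2$-tori.

1. The group $E=C_H(T)$ is connected. Suppose that $h$ and $h^a$ both lie in $E$. Then $T$ and $T^a$ are maximal $2$-tori of the stabilizer of $h^a$, and so are conjugate in it. Hence $h$ and $h^a$ are conjugate under $N_A(T)$. It follows that $N_A(T)$, and therefore $C_A(T)$, has finitely many orbits on $E$.

If $E\ne1$, the generic orbit provides some $h\in E^\#$ inverted by an element of $C_A(T)$, and hence by a $2$-element $t\in C_A(T)$. By Fact \ref{two}.5, the group $C_A(T)/d(T)$ is connected. Its Sylow $2$-subgroups are finite by Fact \ref{two}.2, so it has no involutions. Thus $t\in d(T)$, and $t$ centralizes $h$. This is a contradiction.

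2. We first check that the stabilizer $A_h$ of any $h\in H$ has finitely many classes of involutions. Let $S$ be a Sylow $2$-subgroup of $A_h$, let $T_0$ be its maximal $2$-torus, and let $s\in S$ be an involution. The involutions of $sT_0$ lie in $sT^-$, where $T^-$ is the group of elements of $T_0$ inverted by $s$. Conjugation by $t\in T^-$ multiplies each of them by $t^2$, and the squares have finite index in $T^-$. Since $S/T_0$ is finite, the claim follows.

Now let $h^a,h^b\in C_H(v)$. Then $v^{a^{-1}}$ and $v^{b^{-1}}$ lie in $A_h$. If some $c\in A_h$ conjugates the first to the second, then $a^{-1}cb$ centralizes $v$ and sends $h^a$ to $h^b$. So each $A$-orbit meets $C_H(v)$ in finitely many $C_A(v)$-orbits.
\qed

The solvable case follows at once.

\begin{cor}\label{solvcase}
Theorem \ref{orbits} holds when $H$ is solvable.
\end{cor}
\proof
Let $A$ be the acting group, which we take connected. The group $\bar H=H/F^\circ(H)$ is divisible abelian with bounded torsion, so it is torsion-free. By Lemma \ref{fpf}, a maximal $2$-torus of $A/C_A(\bar H)$ has no nontrivial fixed point in $\bar H$. By Fact \ref{two}.2 it is the image of a $2$-torus of $A$, so it centralizes $\bar H$ by Lemma \ref{solvtorus}. Hence $\bar H=1$.
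\qed

Our last preparatory lemma realizes a field as a subgroup, rather than as a section.

\begin{lemma}\label{fieldsub}
Let $B$ be a connected solvable nonnilpotent group with bounded torsion. Then $B$ has a definable subgroup $U\cong K_+$, with $K$ of characteristic zero, such that $N_B(U)>C_B(U)$.
\end{lemma}
\proof
Some $b\in B$ acts as a scalar of infinite order on a $B$-minimal section of $F^\circ(B)$. Replacing $b$ by a power, we may assume that $D=d(b)$ is connected. Choose a definable connected $D$-invariant subgroup $U\le F^\circ(B)$ which is minimal subject to $UD$ being nonnilpotent. By Hall's criterion \cite[5.2.10]{ro}, $UD/U'$ is not nilpotent.

Let $\varphi$ be the endomorphism $b-1$ of $\bar U=U/U'$. The connected subgroups $\varphi^n(\bar U)$ stabilize at some $W$. We have $W\ne0$, since otherwise $D$ would act nilpotently on $\bar U$. As $\varphi(W)=W$, the kernel of $\varphi$ on $W$ is finite.

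Let $W_0$ be a $D$-minimal subgroup of $W$. Then $\varphi(W_0)=W_0$, so $W_0=\bar U$ by the minimality of $U$. Therefore $\bar U\cong K_+$, with $K$ of characteristic zero.

For $u\in U\setminus U'$, the group $d(u)$ covers $\bar U$. Since $U$ is nilpotent, it follows that $U=d(u)$. Thus $U'=1$ and $U\cong K_+$. The element $b$ normalizes $U$ without centralizing it.
\qed

\begin{repstat}{Theorem \ref{orbits}}
Let $H$ be a connected group of finite Morley rank. If a definable group $A$ of automorphisms has finitely many orbits on $H$, then $H$ is nilpotent.
\end{repstat}

\proof
Let $H$ be a counterexample of minimal rank, with $A$ connected. By Corollary \ref{solvcase}, $H$ is not solvable. Each simple factor of the socle of $H/\sigma(H)$ is normalized by $A$, and is again a counterexample. So we may assume that $H$ is simple and that $A$ is faithful.

Since $H$ has bounded torsion, it contains no nontrivial $2$-torus and is not a simple algebraic group. By parts 1, 3 and 4 of Fact \ref{two}, it has no involutions.

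Let $T$ be a maximal $2$-torus of $A$. By Lemma \ref{fpf}.1, $C_H(T)=1$, and in particular $T\ne1$. For each involution $v\in T$, the group $C_H(v)$ is proper and connected. It is nilpotent by Lemma \ref{fpf}.2 and the minimality of $H$. If $T$ contained a four-group, then $H$ would be nilpotent by Proposition \ref{ranktwo}. So $T$ has Pr\"ufer rank $1$, and every nontrivial $2$-torus of $A$ is maximal.

We claim that the Borel subgroups of $H$ are nilpotent. If not, Lemma \ref{fieldsub} gives a subgroup $U\cong K_+$ of $H$, in characteristic zero, with $N_H(U)>C_H(U)$. We have $U=d(u)$ for every $u\in U^\#$. So any element of $A$ which sends one element of $U^\#$ to another normalizes $U$. Hence $N_A^\circ(U)$ has finitely many orbits on $U$.

Some element of $N_A^\circ(U)$ therefore inverts an element of $U^\#$, and so $N_A^\circ(U)$ contains an involution. By Fact \ref{two}.3 and Corollary \ref{unip}, it contains a nontrivial $2$-torus $T_1$. The definable automorphisms of $U$ are scalar, so they commute with one another. Thus $T_1$ centralizes the nontrivial group $N_H(U)/C_H(U)$. By Lemma \ref{polar}.2, $C_H(T_1)\ne1$. Since $T_1$ is maximal, this contradicts Lemma \ref{fpf}.1 and proves the claim.

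Now Proposition \ref{involution}, applied to the involution of $T$, shows that $H$ is nilpotent. This is the final contradiction.
\qed

\section{Doubly transitive groups}\label{permsec}

Permutation groups are faithful by convention. A transitive group is {\em definably primitive} if it preserves no nontrivial definable equivalence relation. Its nontrivial definable normal subgroups are then transitive.

\begin{prop}\label{primitive}
Let $G$ be a connected definably primitive group of finite Morley rank, acting on an infinite set with finitely many orbits on pairs. Then $G$ has a definable normal subgroup $S$ which is either abelian and regular, or nonabelian simple and not regular. In the second case $C_G(S)=1$.
\end{prop}
\proof
If $\sigma(G)\ne1$, then $G$ has a nontrivial definable abelian normal subgroup. This subgroup is transitive, and hence regular.

Otherwise, let $S$ be a simple factor of the socle of $G$. It is definable, connected, normal and transitive. If $S$ were regular, the action of a point stabilizer on $S$ by conjugation would be equivalent to its action on the underlying set. It would then have finitely many orbits, contrary to Theorem \ref{orbits}. So $S$ is not regular.

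If $C_G(S)$ were nontrivial, it would be transitive, and this would force $S$ to be regular. Hence $C_G(S)=1$.
\qed

\begin{repstat}{Theorem \ref{burnside}}
Let $G$ be an infinite doubly transitive permutation group of finite Morley rank. Then $G$ has a unique minimal normal subgroup $S$. It is definable, and it is either abelian and regular, or nonabelian simple and not regular. In particular, every regular normal subgroup of $G$ is abelian.
\end{repstat}

\proof
Let $\Omega$ be the underlying set. The normal subgroup $G^\circ$ is transitive, so $\Omega$ and $\Omega^2$ have Morley degree $1$. The orbits of $G^\circ$ on pairs of distinct points are finite in number and are permuted transitively by $G$. They are therefore all generic, so there is only one. Thus $G^\circ$ is doubly transitive. Let $S$ be the subgroup of $G^\circ$ given by Proposition \ref{primitive}.

Let $G_1$ be $G^\circ$, or any subgroup of $G$ which contains $G^\circ$ and normalizes $S$. We show that every nontrivial normal subgroup $N$ of $G_1$, definable or not, contains $S$. Such a subgroup is transitive.

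If $N\cap S=1$, then $N$ centralizes $S$. In the abelian case this gives $N\le S$, since a transitive abelian group is its own centralizer. In the simple case it forces $S$ to be regular. Both are impossible. So $N\cap S$ is a nontrivial normal subgroup of $G_1$, and is transitive. Since $S$ is regular or simple, $N\cap S=S$.

Taking $G_1=G^\circ$ shows that $S$ is characteristic in $G^\circ$, and hence normal in $G$. Taking $G_1=G$ shows that $S$ is the unique minimal normal subgroup of $G$. Finally, a regular normal subgroup contains the transitive group $S$, so it equals $S$ and is abelian.
\qed

\begin{thebibliography}{99}

\bibitem{abc}
T.~Alt\i nel, A.~Borovik, and G.~Cherlin.
{\em Simple Groups of Finite Morley Rank}. American Mathematical Society, 2008.

\bibitem{ab}
T.~Alt\i nel and J.~Burdges.
On analogies between algebraic groups and groups of finite Morley rank. arXiv:0904.3032.

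\bibitem{bebo}
A.~Berkman and A.~Borovik.
Groups acting generically multiply transitively on solvable groups. arXiv:2402.06987.

\bibitem{bb}
A.~Borovik and J.~Burdges.
Definably linear groups of finite Morley rank. arXiv:0801.3958.

\bibitem{bbc}
A.~Borovik, J.~Burdges, and G.~Cherlin.
Involutions in groups of finite Morley rank of degenerate type. {\em Selecta Math.}, 13:1--22, 2007.

\bibitem{boch}
A.~Borovik and G.~Cherlin.
Permutation groups of finite Morley rank. In {\em Model Theory with Applications to Algebra and Analysis}, vol.~2. Cambridge University Press, 2008.

\bibitem{bn}
A.~Borovik and A.~Nesin.
{\em Groups of Finite Morley Rank}. Oxford University Press, 1994.

\bibitem{bp}
A.~Borovik and B.~Poizat.
Tores et $p$-groupes. {\em J. Symbolic Logic}, 55:478--491, 1990.

\bibitem{bu}
J.~Burdges.
A signalizer functor theorem for groups of finite Morley rank. {\em J. Algebra}, 274:215--229, 2004.

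\bibitem{cj}
G.~Cherlin and E.~Jaligot.
Tame minimal simple groups of finite Morley rank. {\em J. Algebra}, 276:13--79, 2004.

\bibitem{dj}
A.~Deloro and E.~Jaligot.
Involutive automorphisms of $N_\circ^\circ$ groups of finite Morley rank. arXiv:1504.04593.

\bibitem{dw}
A.~Deloro and J.~Wiscons.
The geometry of involutions in ranked groups with a TI-subgroup. arXiv:1901.04453.

\bibitem{dm}
J.~D. Dixon and B.~Mortimer.
{\em Permutation Groups}. Springer, 1996.

\bibitem{hnn}
G.~Higman, B.~H. Neumann, and H.~Neumann.
Embedding theorems for groups. {\em J. London Math. Soc.}, 24:247--254, 1949.

\bibitem{mp}
D.~Macpherson and A.~Pillay.
Primitive permutation groups of finite Morley rank. {\em Proc. London Math. Soc.}, 70:481--504, 1995.

\bibitem{pw}
B.~Poizat and F.~Wagner.
Liftez les Sylows! Une suite \`a ``Sous-groupes p\'eriodiques d'un groupe stable''. {\em J. Symbolic Logic}, 65:703--704, 2000.

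\bibitem{ro}
D.~J.~S. Robinson.
{\em A Course in the Theory of Groups}. Springer, second edition, 1996.

\bibitem{tent}
K.~Tent.
From the Cherlin--Zilber Conjecture via sharply 2-transitive groups to the Burnside problem. arXiv:2606.18207.

\bibitem{wa}
F.~Wagner.
Fields of finite Morley rank. {\em J. Symbolic Logic}, 66:703--706, 2001.

\end{thebibliography}

\end{document}
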